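\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\Ccell}{C^{\mathrm{cell}}}
\newcommand{\diag}{\operatorname{diag}}

\title[Cellular \texorpdfstring{$\A^1$}{A1}-Differentials from Coordinate Axes]
{Cellular \texorpdfstring{$\A^1$}{A1}-Differentials of Split Flag
Varieties from Coordinate Axes in Opposite Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
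We give a short proof of a theorem of H.~Liu and T.~Liu: from degree
two on, the cellular \(\A^1\)-differential of a split flag variety is
\(\eta\) times half the Bruhat boundary matrix of the real flag
manifold.  An opposite Bruhat cell of dimension \(i\) is an affine
space which meets a Bruhat cell of codimension \(i-1\), if at all, in
one punctured coordinate axis.  A single cross product along this axis
computes both the motivic and the real coefficient, signs included.
The argument works over every perfect field, also in
characteristic~\(2\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The Bruhat cells make a split real flag manifold into a CW complex.
Kocherlakota found its incidence numbers up to sign
\cite{Kocherlakota}, and Rabelo--San Martin determined the signs
\cite{RabeloSanMartin}.  Over a perfect field, the same cells define
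the cellular \(\A^1\)-chain complex of Morel--Sawant, who computed its
differential for full flags in degrees at most two \cite{MorelSawant}.
H.~Liu and T.~Liu proved that, in characteristic different from \(2\),
the real incidence numbers determine this differential in all degrees
and for all parabolics \cite{LiuLiu}.  The purpose of this note is to
give a simpler proof of their theorem.

We keep their notation.  Thus \(X_\Theta=G/P_\Theta\) has dimension
\(d\), and its Bruhat cells \(C_w\simeq\A^{\ell(w)}\) and opposite
cells \(C_w^-\simeq\A^{d-\ell(w)}\) are labelled by the set
\(W^\Theta\) of shortest coset representatives for \(W/W_\Theta\).
The term \(\Ccell_i(X_\Theta)\) of the cellular complex has one
summand \(\KMW_i\) for each cell of codimension \(i\geq1\), and
\(\Ccell_0(X_\Theta)=\Z\).  Translation by the longest element \(w_0\)
carries \(C_w^-\) to \(C_{\pi_\Theta(w)}\), where
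\(\pi_\Theta(w)=w_0ww_\Theta\) and \(w_\Theta\) is longest in
\(W_\Theta\).  We write \(P_i\) for the matrix of the bijection
\(\pi_\Theta\) from labels of length \(d-i\) to labels of length \(i\).

\begin{mainthm}
Let \(G\) be a split semisimple simply connected group over a perfect
field \(k\), and let \(P_\Theta\) be a standard parabolic subgroup.
Orient the Bruhat cells of the corresponding real flag manifold in any
way, the point being oriented positively, and let \(\delta_i^\Theta\)
be the resulting boundary matrices.  Then
\[
 E_i^\Theta=\tfrac12P_{i-1}^{-1}\delta_i^\Theta P_i
\]
has entries in \(\{0,\pm1\}\).  For the integral normal orientations
induced by the opposite cells, the differential of
\(\Ccell_*(X_\Theta)\) is
\[
 \partial_i^{\A^1}=\eta E_i^\Theta\quad(i\geq2),\qquad
 \partial_1^{\A^1}=0.
\]
\end{mainthm}

The normal orientations are defined in Section~\ref{sec:cells}, and
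Remark~\ref{rem:normalization} matches them with the degree
normalization of \cite{LiuLiu}.  The formula for the homology sheaves
in \cite[Theorem~5.1]{LiuLiu} follows from this statement by integral
changes of basis, so it too holds in characteristic \(2\).

The proof takes place inside one opposite cell \(C_w^-\simeq\A^i\).
This cell is transversal to every Bruhat cell, and the maximal torus
acts on it with pairwise independent weights.  A cell of codimension
\(i-1\) can therefore meet it only along a punctured coordinate axis.
The boundary map from the origin to an axis is the product of the
boundary map of \((\A^1,\Gm)\) with an identity map.  Its value is
\[
 [u]\times x\longmapsto
 \bigl(\langle\varepsilon u^m\rangle-\langle\varepsilon\rangle\bigr)x,
\]
where \(\varepsilon t^m\) is the determinant of a change of normal
frame along the axis.  For even \(m\) this map is zero.  For odd \(m\)
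it is \(\varepsilon\eta\) in \(\A^1\)-homology, and \(2\varepsilon\)
in the singular homology of the real points.

There are two earlier calculations in all degrees.  The proof in
\cite[\S4]{LiuLiu} uses normality of Schubert schemes over \(\Z\) to
extend a normal bundle across the smaller of two adjacent cells.  It
then applies purity to nested supports, restricts to a projective root
curve, and takes a Rost--Schmid residue.  The sign is recovered by
lifting the answer to a map of motivic spheres and realizing that map.
The sequel \cite{LiuLiuTorus} treats \(G/U\) and full flags in
characteristic zero by Bott--Samelson charts and reduced words.  We
need neither Schubert varieties nor their resolutions, and no residues.
Purity is applied to one stratum at a time, and the formula for the
real incidence numbers is not an input.

Several ingredients are borrowed.  The use of the units of
\(\Z[t^{\pm1}]\) to obtain independence of the field, and the
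topological argument reproduced in Section~\ref{sec:real}, come from
\cite[Lemma~4.4 and Proposition~4.5]{LiuLiu}.  The product chart is
that of Kazhdan--Lusztig \cite[Lemma~A.4]{KazhdanLusztig}, and the
description of torus-stable curves by roots is classical
\cite{Carrell}.  Following Vassiliev's method, Matszangosz used
opposite cells as slices for real flags of type \(A\)
\cite[\S\S2.1 and~3.2]{Matszangosz}.  Symbol calculations like the one
displayed above occur in \cite{MorelSawant,LiuPeng,LiuLiuTorus}; in
particular, Lemma~\ref{lem:determinant} is standard and appears as
\cite[Lemma~2.2]{LiuLiuTorus}.  Our contribution is to reduce the whole
comparison to one such calculation, made in both theories at once.

Section~\ref{sec:cells} describes the cells and the two chain
complexes, and Section~\ref{sec:real} identifies the real one.  The
main theorem is proved in Section~\ref{sec:comparison} and illustrated
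on projective space in Section~\ref{sec:example}.

\section{Opposite cells and oriented cellular chains}
\label{sec:cells}

\subsection{Root coordinates}

In this subsection all schemes are over \(\Z\).  We use the Chevalley
models of \(T\subset B\subset P_\Theta\subset G\), with root subgroups
\(x_\alpha:\mathbb G_a\xrightarrow{\sim}U_\alpha\); the roots of \(B\)
are positive.  Put \(p_w=\dot wP_\Theta\in X_\Theta\).

Let \(C_w\) have codimension \(i\).  The set
\(w(\Phi^-\setminus\Phi_\Theta)\) consists of \(\ell(w)\) positive
roots and \(i\) negative roots \(\alpha_1,\ldots,\alpha_i\).  Let
\(U_w\subset B\) be the product of the root subgroups for the positive
ones, and put
\[
 j_w:\A^i\longrightarrow X_\Theta,\qquad
 j_w(t_1,\ldots,t_i)=x_{\alpha_1}(t_1)\cdots x_{\alpha_i}(t_i)\,p_w.
\]
The translate \(V_w\) of the open opposite cell by \(\dot w\) is the
product of all these root subgroups, taken in any order
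\cite[Part~II, Chapters~1 and~13]{Jantzen}.  Thus
\begin{equation}
 \label{eq:chart}
 U_w\times\A^i\xrightarrow{\ \sim\ }V_w,\qquad
 (b,z)\longmapsto b\,j_w(z).
\end{equation}
This open chart carries \(U_w\times0\) onto \(C_w\) and
\(1\times\A^i\) onto \(C_w^-\).

We call a map \(f:M'\to M\) of smooth schemes \emph{transversal} to a
smooth subscheme \(Z\subset M\) if \(Z'=f^{-1}(Z)\) is smooth and
\(N_{Z'/M'}\to f^*N_{Z/M}\) is an isomorphism.

\begin{lemma}
\label{lem:axis}
Let \(C_w\) and \(C_v\) be distinct cells of codimensions \(i\) and
\(n\).  Then \(j_w\) is transversal to \(C_v\), and
\(L_{v,w}=j_w^{-1}(C_v)\) has the following form.
\begin{enumerate}
\item[(a)] If \(n\geq i\), it is empty.
\item[(b)] If \(n=i-1\), it is either empty or one coordinate axis of
\(\A^i_\Z\) with the origin removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(U_w\) preserves \(C_v\), the chart \eqref{eq:chart} identifies
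\(C_v\cap V_w\) with \(U_w\times L_{v,w}\).  As \(U_w\) is an affine
space, \(L_{v,w}\) is smooth of pure relative dimension \(i-n\), and
\(j_w\) is transversal to \(C_v\).

Each geometric fiber of \(L_{v,w}\) is \(T\)-stable, and it misses the
origin because \(p_w\in C_w\).  The torus acts on \(\A^i\) with weights
\(\alpha_1,\ldots,\alpha_i\).  These are distinct negative roots, so no
two are proportional.  The orbit of a nonzero point therefore has
dimension at least one, and at least two if the point is not on an
axis.  This proves (a), and shows in case (b) that all points of
\(L_{v,w}\) lie on the axes.

Let \(\alpha\) be one of the weights.  The identity
\[
 \begin{pmatrix}1&0\\t&1\end{pmatrix}
 =\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
  \begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix}
  \begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\]
gives \(x_\alpha(t)\in U_{-\alpha}\dot s_\alpha TU_{-\alpha}\) over
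\(\Z[t^{\pm1}]\).  The group \(U_{-\alpha}\) lies in \(B\), and it
fixes \(p_w\) since \(-w^{-1}\alpha>0\).  Hence the whole punctured
\(\alpha\)-axis maps into the cell through \(\dot s_\alpha p_w\).  In
case (b), the reduced scheme \(L_{v,w}\) is thus the union of the
punctured axes with \(s_\alpha w\in vW_\Theta\).  There is at most one
such axis: if \(\lambda\) is a weight with stabilizer \(W_\Theta\),
then \(\alpha\) must be proportional to \(w\lambda-v\lambda\neq0\).
\end{proof}

\subsection{Two homology theories}

From now on we treat two cases together.  In the \emph{motivic case},
schemes are base changed to \(k\), and \(H_*\) denotes
\(\A^1\)-homology sheaves.  In the \emph{real case}, they are base
changed to \(\R\), and \(H_*\) is the integral singular homology of
real points.  On pairs consisting of a smooth scheme and an open
subscheme, both theories have homotopy invariance, excision, exact
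sequences of triples, and cross products.  Put
\[
 \D^n=(\A^n,\A^n\setminus0),\qquad K_n=H_n(\D^n).
\]
Let \(F\) be any finitely generated extension of \(k\) in the motivic
case, where elements of a sheaf will mean sections over \(F\).  In the
real case let \(F=\R\).  A unit \(u\in F^\times\) has a class \((u)\)
in \(H_0(\Gm)\), and there is a unique element \([u]\) of
\(K_1=H_1(\A^1,\Gm)\) with
\[
 \partial[u]=(u)-(1).
\]

In the motivic case \(K_n=\KMW_n\) for \(n\geq1\), the product
\([u_1]\times\cdots\times[u_n]\) being the symbol
\([u_1]\cdots[u_n]\).  These symbols generate \(\KMW_n(F)\), and a
morphism of strictly \(\A^1\)-invariant sheaves is determined by its
values on the fields \(F\).  The elements
\(\langle u\rangle=1+\eta[u]\) are multiplicative in \(u\) and satisfy
\[
 [cu]-[c]=\langle c\rangle[u],\qquad
 \langle u^2\rangle=1,\qquad
 \langle-1\rangle\eta=-\eta.
\]
These facts hold in every characteristic; see
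\cite[Chapter~2, \S3.1, and Theorem~3.37]{Morel} and
\cite[\S2]{MorelSawant}.

In the real case we let \(\langle u\rangle\) be the sign of \(u\).  The
class \(e=-[-1]\), represented by the path from \(-1\) to \(1\), is the
standard orientation of \(\R\).  We identify \(K_n\) with \(\Z\) by
the standard orientation \(e^{\times n}\) of \(\R^n\).

\begin{lemma}
\label{lem:determinant}
In both cases, \(g\in GL_n(F)\) acts on \(K_n\) by
\(\langle\det g\rangle\).
\end{lemma}

\begin{proof}
An elementary matrix is joined to the identity by an affine line in
\(GL_n\), so it acts trivially.  We may therefore take
\(g=\diag(c,1,\ldots,1)\).  It acts only on the first factor of
\([u_1]\times\cdots\times[u_n]\), which it sends to
\([cu_1]-[c]=\langle c\rangle[u_1]\).
\end{proof}

We use purity in the following form.  If \(Z\) is smooth and closed of
codimension \(n\) in a smooth scheme \(M\), with normal bundle \(N\),
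there is an isomorphism
\(H_*(M,M\setminus Z)\cong H_*(N,N\setminus Z)\).  It is natural for
transversal maps, and is the identity for the zero section of a vector
bundle.  See \cite[\S3, Theorem~2.23]{MorelVoevodsky} and
\cite[Theorem~2.4.14]{AsokOstvaer}; in the real case this is the
tubular neighborhood theorem.  A \emph{frame}
\(\varphi:N\xrightarrow{\sim}Z\times\A^n\), followed by projection to
\(\A^n\), therefore defines a Thom map
\[
 \tau_\varphi:H_n(M,M\setminus Z)\longrightarrow K_n.
\]
It is an isomorphism if \(Z\) is an affine space, and for \(f\)
transversal to \(Z\) we have
\begin{equation}
 \label{eq:naturality}
 \tau_\varphi\circ f_*=\tau_{f^*\varphi}.
\end{equation}

\subsection{The chain complexes}

An orientation of a real cell is a generator of its local homology.
For \(i\geq1\), we replace \(t_1\) by \(-t_1\) in the definition of
\(j_w\), if necessary, so that
\(\dot w_0j_w:\R^i\to C_{\pi_\Theta(w)}(\R)\) preserves orientations.
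The chart \eqref{eq:chart} then gives a frame \(\varphi_w\) of the
normal bundle of \(C_w\), defined over \(\Z\).  Its determinant is the
\emph{integral normal orientation induced by the opposite cell}.

Let \(\Omega_i\) be the open union of the cells of codimension at most
\(i\).  The connecting maps of triples make the terms
\(H_i(\Omega_i,\Omega_{i-1})\) into a complex.  By purity, the maps
\(\tau_{\varphi_w}\) are the coordinates of an isomorphism
\begin{equation}
 \label{eq:chains}
 H_i(\Omega_i,\Omega_{i-1})\cong\bigoplus_{\ell(w)=d-i}K_i.
\end{equation}
In the motivic case this is, by definition, the oriented cellular
complex \(\Ccell_*(X_\Theta)\) of \cite[\S2.3]{MorelSawant}.

\begin{lemma}
\label{lem:summand}
If \(C_w\) has codimension \(i\), then \(j_w\) is a map of pairs
\(\D^i\to(\Omega_i,\Omega_{i-1})\), and it induces the inclusion of the
summand labelled \(w\) in \eqref{eq:chains}.
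\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axis}(a), \(j_w\) misses all cells of codimension at
least \(i\) except \(C_w\).  By \eqref{eq:chart}, it meets \(C_w\)
transversally at the origin alone, and \(j_w^*\varphi_w\) is the
standard frame there.  Now apply \eqref{eq:naturality}.
\end{proof}

\section{The real boundary matrix}
\label{sec:real}

The open filtration by Bruhat cells is dual to the skeletal filtration
by opposite cells.  We recall the argument of
\cite[Proposition~4.5]{LiuLiu}.

\begin{proposition}
\label{prop:real}
In the real case, the differential of the complex \eqref{eq:chains} is
\(P_{i-1}^{-1}\delta_i^\Theta P_i\).
\end{proposition}

\begin{proof}
Translate the Bruhat CW structure by \(\dot w_0^{-1}\).  The cells of
the new structure are the \(C_w^-(\R)\), oriented by the maps \(j_w\),
and its boundary matrices are \(P_{i-1}^{-1}\delta_i^\Theta P_i\).  Let
\(\Sigma_i\) be its \(i\)-skeleton, and let \(\Sigma_i^\circ\) be
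obtained by removing the centers \(p_w\) of the \(i\)-cells.
Lemma~\ref{lem:summand} gives inclusions
\[
 (\Sigma_i,\Sigma_{i-1})\subset(\Sigma_i,\Sigma_i^\circ)
 \subset(\Omega_i(\R),\Omega_{i-1}(\R)).
\]
The composites induce a chain map, by naturality of connecting maps.
It sends the class of the cell \(C_w^-(\R)\) to the image of its local
orientation at \(p_w\), namely \(j_{w*}(e^{\times i})\).  By
Lemma~\ref{lem:summand}, this is the basis vector labelled \(w\).
\end{proof}

\section{The comparison along a coordinate axis}
\label{sec:comparison}

It remains to compute the boundary map from the origin of an affine
space to one of its axes.  Let \(n\geq1\), and put
\[
 M=\A^{n+1}\setminus0,\qquad L=\Gm\times0\subset\A^1\times\A^n.
\]
A frame \(\varphi\) of \(N_{L/M}=\Gm\times\A^n\) defined over \(\Z\)
has the form \((t,z)\mapsto(t,g(t)z)\) with
\(g\in GL_n(\Z[t^{\pm1}])\).  Being a unit of \(\Z[t^{\pm1}]\), its
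determinant is \(\varepsilon t^m\) with \(\varepsilon=\pm1\) and
\(m\in\Z\).  Define the integer
\[
 a(\varphi)=
 \begin{cases}
 0,&m\text{ even},\\
 \varepsilon,&m\text{ odd}.
 \end{cases}
\]

\begin{lemma}
\label{lem:local}
The composite
\[
 K_{n+1}=H_{n+1}(\A^{n+1},M)\xrightarrow{\ \partial\ }
 H_n(M,M\setminus L)\xrightarrow{\ \tau_\varphi\ }K_n
\]
is \(a(\varphi)\eta\) in the motivic case and \(2a(\varphi)\) in the
real case.
\end{lemma}

\begin{proof}
The open sets \(\Gm\times\A^n\) and
\(M\setminus L=\A^1\times(\A^n\setminus0)\) cover \(M\).  Excision
therefore identifies \(H_n(M,M\setminus L)\) with
\(H_n(\Gm\times\D^n)\).  The sequence of the triple
\((\A^{n+1},M,M\setminus L)\) becomes that of the pair \((\A^1,\Gm)\)
multiplied by \(\D^n\), so \(\partial(y\times x)=(\partial y)\times x\)
for \(y\) in \(K_1\) and \(x\) in \(K_n\).  On \(\Gm\times\D^n\) the
Thom map is induced by \((t,z)\mapsto g(t)z\).  By
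Lemma~\ref{lem:determinant}, it sends \((u)\times x\) to
\(\langle\varepsilon u^m\rangle x\).  In both cases we obtain
\[
 \tau_\varphi\partial([u]\times x)
 =\tau_\varphi\bigl((u)\times x-(1)\times x\bigr)
 =\langle\varepsilon\rangle\bigl(\langle u^m\rangle-1\bigr)x.
\]
The elements \([u]\times x\) generate \(K_{n+1}\), so the composite is
zero for even \(m\).  Let \(m\) be odd.  In the motivic case the right
side is \(\langle\varepsilon\rangle\eta[u]x=\varepsilon\eta[u]x\).  In
the real case, taking \(u=-1\) and using \(e=-[-1]\) gives
\(\tau_\varphi\partial(e\times x)=2\varepsilon x\).
\end{proof}

\begin{proof}[Proof of the main theorem]
Let \(C_w\) and \(C_v\) have codimensions \(i\geq2\) and \(n=i-1\).
By Lemma~\ref{lem:summand}, \(j_w\) is a map of triples
\[
 (\A^i,\,M,\,M\setminus L_{v,w})\longrightarrow
 (\Omega_i,\,\Omega_{i-1},\,\Omega_{i-1}\setminus C_v),
\]
and the \((v,w)\)-entry of the differential of \eqref{eq:chains} is
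\(\tau_{\varphi_v}\circ\partial\circ j_{w*}\).  Since \(j_w\) is
transversal to \(C_v\), naturality of \(\partial\) and
\eqref{eq:naturality} show that this entry is the composite
\[
 K_i\xrightarrow{\ \partial\ }H_n(M,M\setminus L_{v,w})
 \xrightarrow{\ \tau_\varphi\ }K_n,\qquad \varphi=j_w^*\varphi_v.
\]
If \(L_{v,w}\) is empty, the entry is zero in both cases.  Otherwise
\(L_{v,w}\) is a punctured axis, by Lemma~\ref{lem:axis}(b).  As
\(i\geq2\), we can arrange that \(L_{v,w}=L\) by composing \(j_w\) with
a signed permutation matrix of determinant one.  This leaves \(j_{w*}\)
unchanged, by Lemma~\ref{lem:determinant}.  The frame \(\varphi\) is
defined over \(\Z\), so Lemma~\ref{lem:local} applies: the motivic
entry is \(a(\varphi)\eta\), and the real entry is \(2a(\varphi)\).
By Proposition~\ref{prop:real}, the real entries are those of
\(2E_i^\Theta\).  Hence \(E_i^\Theta\) has entries in \(\{0,\pm1\}\),
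and \(\partial_i^{\A^1}=\eta E_i^\Theta\).

In degree one, the augmentation \(H_0(\Omega_0)\to\Z\) is an
isomorphism and factors through \(H_0(\Omega_1)\).  Thus
\(H_0(\Omega_0)\to H_0(\Omega_1)\) is injective, and the connecting map
\(H_1(\Omega_1,\Omega_0)\to H_0(\Omega_0)\) vanishes in both cases.
This gives \(\partial_1^{\A^1}=0\) and \(E_1^\Theta=0\).
\end{proof}

\begin{remark}
\label{rem:normalization}
In \cite[\S2]{LiuLiu}, the sphere identifications and real generators
are fixed by asking that \(\eta\) realize to \(+2\).  The integral
normal orientation of \(C_w\) is then the one whose real Thom class is
the orientation of \(C_w^-(\R)\).  Our choices meet both requirements.
For the first, Lemma~\ref{lem:local} with \(g=\diag(t,1,\ldots,1)\)
exhibits a connecting map which induces \(\eta\) and has real degree
\(+2\).  The second is Lemma~\ref{lem:summand}.  (The first requirement
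is unambiguous because maps between these spheres are determined by
their effect on homology \cite[Corollary~6.43]{Morel}.  This fact
serves only to interpret the convention.)

Other choices meeting the requirements give the same matrices.
Reordering smash factors or reversing suspension coordinates changes
the identification \(K_n=\KMW_n\) by \(\pm1\) or
\(\pm\langle-1\rangle\), which acts on \(\eta\) by a sign \(s_n\).
Suppose that the real generator \(e^{\times n}\) is changed by a sign
\(r_n\).  The connecting map just mentioned then induces
\(s_ns_{n+1}\eta\) and \(2r_nr_{n+1}\), so the first requirement says
\(s_ns_{n+1}=r_nr_{n+1}\).  The second multiplies the normal
determinants in codimension \(n\) by \(r_n\).  Since
\(\langle r_n\rangle\eta=r_n\eta\), the matrix of
\(\partial_{n+1}^{\A^1}\) is multiplied altogether by
\(s_ns_{n+1}r_nr_{n+1}=1\).
\end{remark}

\section{Example: \texorpdfstring{$\mathbb P^d$}{projective space}}
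\label{sec:example}

Number the homogeneous coordinates so that the cell of codimension
\(i\) is given by \(X_0=\cdots=X_{i-1}=0\) and \(X_i\neq0\).  Frame its
normal bundle by \(X_{i-1}/X_i,\ldots,X_0/X_i\).  For \(i\geq2\), the
opposite cell is parametrized by
\[
 (t,z_{i-2},\ldots,z_0)\longmapsto
 [z_0:\cdots:z_{i-2}:t:1:0:\cdots:0].
\]
It meets the cell of codimension \(i-1\) in the punctured \(t\)-axis,
where the normal coordinates of that cell are
\(z_{i-2}/t,\ldots,z_0/t\).  Thus \(\det g(t)=t^{1-i}\).  By
Lemma~\ref{lem:local}, the motivic and real differentials are \(\eta\)
and \(2\) for even \(i\), and both vanish for odd \(i\).  We recover
\cite[Corollary~2.51]{MorelSawant} together with the usual cellular
complex of \(\mathbb{RP}^d\).

\end{document}
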